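# A direct proof of standard completeness and density elimination for pseudo-uninorm logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang's theorem says that $\mathbf{HpsUL}^*$ is the logic of pseudo-uninorms and their residua, and that the density rule can be eliminated from the hypersequent calculus $\mathbf{GpsUL}^*$. We give a short proof of both statements, with completeness for arbitrary theories. Given an $e$-cyclic residuated chain $A$, one explicit formula makes the lexicographic product $A\times(\mathbb Q\cap(0,1])$ an ordered monoid. This fills all gaps of $A$ at once, and a Dedekind completion finishes the construction.

## 1. Introduction

A *residuated chain* is a totally ordered set $A$ with a monoid structure $(\cdot,e)$ and operations $\backslash,/$ such that
$$ab\le c\iff b\le a\backslash c\iff a\le c/b .$$
Multiplication is then monotone in both arguments. The lattice operations are $\min$ and $\max$. We use the following terms.

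- The chain is *bounded* if it has a least element $\bot$ and a greatest element $\top$, regarded as constants. By residuation, $\bot$ is absorbing.
- It is *dense* if between any two distinct elements lies a third.
- It is *$e$-cyclic* if $ab\le e\iff ba\le e$ for all $a,b$. Equivalently, $a\backslash e=e/a$ for all $a$.
- A *standard algebra* is a bounded residuated chain on the real interval $[0,1]$ with its usual order. In other words, it is a residuated pseudo-uninorm together with its residua.

Formulas are built from countably many variables and the constants $t,\bot,\top$ using $\cdot,\backslash,/,\wedge,\vee$. The constant $t$ denotes $e$. Wang writes $\varphi\to\psi$ for $\varphi\backslash\psi$, and $\varphi\rightsquigarrow\psi$ for $\psi/\varphi$. A further constant $f$, denoting an arbitrary element, may be included without affecting the arguments. A valuation $v$ *satisfies* $\varphi$ if $e\le v(\varphi)$.

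The Hilbert system $\mathbf{HpsUL}$ of [6] is the logic of bounded residuated chains. Its extension $\mathbf{HpsUL}^*$ [9] adds the schema $(t/\varphi)\backslash(\varphi\backslash t)$, which expresses $e$-cyclicity. The calculus $\mathbf{GpsUL}^*$ and its density rules are recalled in Section 5.

**Theorem A (embedding).** Every nontrivial bounded $e$-cyclic residuated chain $A$ embeds into a complete dense residuated chain $B$, preserving all operations and both bounds. If $A$ is countable, $B$ can be taken to be a standard algebra.

**Theorem B (standard completeness).** Let $T\cup\{\varphi\}$ be any set of formulas. Then $T\vdash_{\mathbf{HpsUL}^*}\varphi$ if and only if every valuation in a standard algebra that satisfies $T$ also satisfies $\varphi$.

**Theorem C (density elimination).** Every hypersequent derivable in $\mathbf{GpsUL}^*$ with the density rule, or even with the strong density rule, is derivable in $\mathbf{GpsUL}^*$.

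Theorem C and the case $T=\emptyset$ of Theorem B are the main results of Wang [10] (Theorems 4.1 and 4.8 of the arXiv version).

### Previous work

Jenei and Montagna [3, 4] treated *integral* chains, those with $e=\top$. They replaced each element other than $\bot$ by a copy of $\mathbb Q\cap(0,1]$ and completed the result. Metcalfe and Montagna [5] treated the commutative case without integrality by density elimination. Algebraic proofs for that case, which fill one gap at a time, were given by Baldi and Terui [1] and by Galatos and Horčík [2].

Wang and Zhao [8] showed that $\mathbf{HpsUL}$ is not standard complete, and Wang [9] proposed $\mathbf{HpsUL}^*$ in its place. Metcalfe and Tsinakis [7] showed that every dense residuated chain is $e$-cyclic, and asked for an axiomatization of the variety that dense chains generate. Two routes to the general theorem are known.

1. Wang's original argument [10] is syntactic. In [12] he identifies a defect in one of its lemmas and gives a corrected, formally verified proof. That proof reduces all cuts to cuts on the unit, passes to labelled calculi, splits and splices derivations, and runs a separation induction to handle external contraction.
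2. Wang [11, Corollaries 10.5 and 10.7] proves the countable case of Theorem A, and Theorem B, algebraically. He extends the chain to a cyclic involutive chain satisfying an infinite family of "history" conditions. He then applies a representation theorem for such chains, proved by decomposition along a central idempotent, enlargement of a group core, gap insertion and gluing.

### What is new

The contribution is the proof, and specifically the multiplication (3) below. It makes the one-step method of Jenei and Montagna work with neither integrality nor commutativity. Its verification rests on Lemma 1, which takes a few lines of residuation. No transformation of derivations, involutive extension, structure theory or iteration over gaps is needed.

The lexicographic product and the completion step come from [3]. The idea of comparing left and right factors with the unit separately was suggested by the splitting operation of [10]. No lemma of [10] or [11] is used.

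The proofs of Theorems A and C are self-contained apart from elementary order theory. Theorem B also uses the ordinary completeness of the Hilbert system with respect to all its chains, stated in Section 4.

## 2. The multiplication

Let $A$ be an $e$-cyclic residuated chain, and write
$$a^*=a\backslash e=e/a .$$
Then $aa^*\le e$, $a^*a\le e$ and $e^*=e$, and the map $a\mapsto a^*$ reverses order. Moreover,
$$c^*b^*\le (bc)^*,\qquad c\,(bc)^*\le b^*,\qquad (bc)^*\,b\le c^* . \tag{1}$$
These follow by residuation from $bc\,c^*b^*\le e$, from $bc\,(bc)^*\le e$, and from $(bc)^*\,bc\le e$, respectively.

We record whether each factor of a product $ab$ can be recovered from that product:
$$
\lambda(a,b)=\begin{cases}1&\text{if } abb^*=a,\\ 0&\text{otherwise,}\end{cases}
\qquad
\rho(a,b)=\begin{cases}1&\text{if } a^*ab=b,\\ 0&\text{otherwise.}\end{cases}
\tag{2}
$$
The inequalities $abb^*\le a$ and $a^*ab\le b$ always hold. So to establish either equation in (2), it suffices to prove the reverse inequality.

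Reversing the multiplication of $A$ gives another $e$-cyclic residuated chain with the same operation $^*$. It interchanges $\lambda(a,b)$ and $\rho(b,a)$. This is what "by symmetry" means below.

**Lemma 1.** For all $a,a',b,c\in A$:

- (i) $\lambda(a,b)\,\lambda(ab,c)=\lambda(a,bc)$.
- (ii) $\rho(a,b)\,\lambda(ab,c)=\lambda(b,c)\,\rho(a,bc)$.
- (iii) $\rho(ab,c)=\rho(b,c)\,\rho(a,bc)$.
- (iv) If $a<a'$ and $ab=a'b$, then $\lambda(a',b)=0$ and $\rho(a',b)\le\rho(a,b)$.

*Proof.* (i) Suppose $abb^*=a$ and $abcc^*=ab$. By (1),
$$a=abb^*=abcc^*b^*\le abc(bc)^*,$$
so $\lambda(a,bc)=1$. Conversely, suppose $a=abc(bc)^*$. By (1),
$$a=ab\cdot c(bc)^*\le abb^*\qquad\text{and}\qquad ab=abc\cdot(bc)^*b\le abcc^* ,$$
so $\lambda(a,b)=\lambda(ab,c)=1$.

(ii) Suppose $a^*ab=b$ and $abcc^*=ab$. Then
$$bcc^*=a^*abcc^*=a^*ab=b\qquad\text{and}\qquad a^*abc=bc .$$
So if the left side of (ii) is $1$, the right side is $1$. The converse holds by symmetry.

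(iii) This follows from (i) by symmetry.

(iv) We have $a'bb^*=abb^*\le a<a'$, so $\lambda(a',b)=0$. If $\rho(a',b)=1$, then
$$b=(a')^*a'b=(a')^*ab\le a^*ab,$$
so $\rho(a,b)=1$. ∎

Let $M=A\times(\mathbb Q\cap(0,1])$ with the lexicographic order: $(a,r)\le(b,s)$ if $a<b$, or if $a=b$ and $r\le s$. Define
$$\boxed{\;(a,r)(b,s)=\bigl(ab,\ r^{\lambda(a,b)}\,s^{\rho(a,b)}\bigr)\;} \tag{3}$$
where the second coordinate is an ordinary product of rational numbers.

One may think of $(a,r)$, for $r<1$, as $a$ lowered infinitesimally. The perturbation of a factor passes to the product exactly when that factor can be recovered in the sense of (2).

**Proposition 2.** $M$ is a monoid with unit $(e,1)$, and its multiplication is monotone in both arguments. The map $\iota(a)=(a,1)$ is an embedding of ordered monoids. For all $a,c\in A$ and $u\in M$,
$$\iota(a)\,u\le\iota(c)\iff u\le\iota(a\backslash c),\qquad u\,\iota(a)\le\iota(c)\iff u\le\iota(c/a). \tag{4}$$

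*Proof.* *Unit.* Since $e^*=e$, we have $\lambda(a,e)=\rho(e,a)=1$. Hence $(e,1)$ is a unit.

*Associativity.* Both bracketings of $(a,q)(b,r)(c,s)$ have first coordinate $abc$. Their second coordinates are
$$q^{\lambda(a,b)\lambda(ab,c)}\;r^{\rho(a,b)\lambda(ab,c)}\;s^{\rho(ab,c)}
\qquad\text{and}\qquad
q^{\lambda(a,bc)}\;r^{\lambda(b,c)\rho(a,bc)}\;s^{\rho(b,c)\rho(a,bc)} .$$
The exponents agree by Lemma 1(i)–(iii).

*Monotonicity.* Let $(a,r)\le(a',r')$. We show that $(a,r)(b,s)\le(a',r')(b,s)$. This is immediate from (3) if $a=a'$ or if $ab<a'b$. In the remaining case $a<a'$ and $ab=a'b$. The first coordinates then agree, and Lemma 1(iv) gives
$$r^{\lambda(a,b)}s^{\rho(a,b)}\le s^{\rho(a,b)}\le s^{\rho(a',b)}=(r')^{\lambda(a',b)}s^{\rho(a',b)} .$$
Monotonicity in the other argument holds by symmetry.

*The embedding.* The map $\iota$ is strictly increasing, and (3) gives $\iota(a)\iota(b)=\iota(ab)$. An element of $M$ is at most $\iota(c)$ exactly when its first coordinate is at most $c$. For $u=(b,s)$, the equivalences (4) therefore say that $ab\le c\iff b\le a\backslash c$ and $ba\le c\iff b\le c/a$. ∎

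## 3. Completion: proof of Theorem A

Now let $A$ also be bounded and nontrivial. Put $0=\iota(\bot)$ and
$$N=\{u\in M: u\ge 0\}.$$
Thus $N$ is obtained by discarding the pairs $(\bot,r)$ with $r<1$. It contains $\iota(A)$. It is a submonoid, because $0\cdot0=0$ and multiplication is monotone. Its least element $0$ is absorbing, since $0$ is the only element of $N$ with first coordinate $\bot$. Its greatest element is $\iota(\top)$.

The chain $N$ is dense. Indeed, between $(a,r)<(b,s)$ lies $(b,s/2)$ if $a<b$, and $(b,(r+s)/2)$ if $a=b$.

Let $B\supseteq N$ be the Dedekind completion of $N$. It is a complete chain with the same endpoints, and between any two distinct points of $B$ lies a point of $N$. In particular, each point of $B$ is the supremum of the points of $N$ below it. If $A$ is countable, then $N$ is order-isomorphic to $\mathbb Q\cap[0,1]$ by Cantor's theorem, so we may take $B=[0,1]$.

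For $x,y\in B$ define
$$x\circ y=\sup\{uv: u,v\in N,\ u\le x,\ v\le y\}.$$
This operation is monotone, extends the multiplication of $N$, and has unit $\iota(e)$.

**Left continuity.** We claim that for all $x,y,z\in B$,
$$z<x\circ y\quad\Longrightarrow\quad z<uv\ \text{ for some } u,v\in N \text{ with } u<x,\ v<y. \tag{5}$$
Choose $w\in N$ with $z<w<x\circ y$. There are $(a,r)\le x$ and $(b,s)\le y$ in $N$ whose product $(ab,q)$ exceeds $w$. Neither factor is $0$, so $a,b\ne\bot$.

For rational $\theta\in(0,1)$, the elements $u=(a,\theta r)$ and $v=(b,\theta s)$ therefore belong to $N$, and $u<x$, $v<y$. By (3), $uv\ge(ab,\theta^2q)$. This exceeds $w$ when $\theta$ is close enough to $1$, which proves (5).

**$B$ is a residuated chain.** Let $Y\subseteq B$ and $z<x\circ\sup Y$. By (5), $z<uv$ for some $u<x$ and $v<\sup Y$ in $N$. Then $v<y$ for some $y\in Y$, and so $z<x\circ y$. Together with monotonicity, this shows that
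$$x\circ\sup Y=\sup_{y\in Y}\,(x\circ y).$$
The same argument applies in the first variable.

It follows that both $(x\circ y)\circ z$ and $x\circ(y\circ z)$ equal
$$\sup\{uvw: u,v,w\in N,\ u\le x,\ v\le y,\ w\le z\},$$
so $\circ$ is associative. It also follows that $\circ$ has the residuals
$$x\backslash z=\sup\{y:x\circ y\le z\},\qquad z/x=\sup\{y:y\circ x\le z\}.$$

**$\iota$ is an embedding.** The map $\iota:A\to B$ is strictly increasing and preserves multiplication, the unit and the bounds. Every element of $B$ is a supremum of elements of $N$, and $\circ$ preserves suprema. Hence (4) extends from $u\in N$ to all $u\in B$. This says that
$$\iota(a)\backslash\iota(c)=\iota(a\backslash c)\qquad\text{and}\qquad\iota(c)/\iota(a)=\iota(c/a).$$
If the constant $f$ is present, interpret it in $B$ as $\iota(f)$. This proves Theorem A. ∎

## 4. Standard completeness: proof of Theorem B

The following observation is in [7]. We include its proof.

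**Lemma 3.** Every dense residuated chain is $e$-cyclic.

*Proof.* Suppose $ab\le e<ba$. Then $b\backslash e<a$, so we can choose $c$ with $b\backslash e<c<a$. Now $e<bc$, and hence $a\le abc\le c$, a contradiction. ∎

The only fact we need about the Hilbert system is its usual completeness theorem.

> **Chain completeness.** $T\vdash_{\mathbf{HpsUL}^*}\varphi$ if and only if every valuation in a bounded $e$-cyclic residuated chain that satisfies $T$ also satisfies $\varphi$.

This is the Lindenbaum argument for a semilinear logic; see [6, Chapter 9] and [9]. An explicit list of axioms, and a direct construction of chain countermodels for arbitrary theories, are given in [12]. The statement concerns arbitrary chains and involves no density.

*Proof of Theorem B.* Standard algebras are $e$-cyclic by Lemma 3, so the system is sound for them.

Conversely, suppose $T\nvdash\varphi$. Take a valuation $v$ in a bounded $e$-cyclic residuated chain that satisfies $T$ and has $v(\varphi)<e$. The values of all formulas form a countable nontrivial subalgebra $A$. Let $\iota$ embed $A$ into a standard algebra, as in Theorem A. Then the valuation $\psi\mapsto\iota(v(\psi))$ satisfies $T$ but not $\varphi$. ∎

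## 5. Density elimination: proof of Theorem C

It is known that embedding theorems yield density elimination; see [1, 2, 7]. We give the whole argument for the present calculus.

### The calculus

A *sequent* is an expression $\Gamma\Rightarrow\chi$, where $\Gamma$ is a finite, possibly empty, sequence of formulas. A *hypersequent* is a finite nonempty multiset $S_1\mid\dots\mid S_n$ of sequents. We write $\Gamma[\Pi]$ for a sequence $\Gamma',\Pi,\Gamma''$ with a distinguished segment $\Pi$.

The calculus $\mathbf{GpsUL}^*$ has the initial sequents
$$\varphi\Rightarrow\varphi,\qquad \Rightarrow t,\qquad \Gamma[\bot]\Rightarrow\chi,\qquad\Gamma\Rightarrow\top .$$
It has external weakening (EW), from $G$ to $G\mid S$, and external contraction (EC), from $G\mid S\mid S$ to $G\mid S$. Its other rules are displayed below. In each of them, every premise may carry a side hypersequent, and these are all passed to the conclusion.

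The logical rules are as follows, with $i\in\{1,2\}$:
$$
\frac{\Gamma[\,]\Rightarrow\chi}{\Gamma[t]\Rightarrow\chi}\qquad
\frac{\Gamma[\varphi,\psi]\Rightarrow\chi}{\Gamma[\varphi\cdot\psi]\Rightarrow\chi}\qquad
\frac{\Gamma\Rightarrow\varphi\quad\Delta\Rightarrow\psi}{\Gamma,\Delta\Rightarrow\varphi\cdot\psi}
$$
$$
\frac{\Pi\Rightarrow\varphi\quad\Gamma[\psi]\Rightarrow\chi}{\Gamma[\Pi,\varphi\backslash\psi]\Rightarrow\chi}\qquad
\frac{\varphi,\Gamma\Rightarrow\psi}{\Gamma\Rightarrow\varphi\backslash\psi}\qquad
\frac{\Pi\Rightarrow\varphi\quad\Gamma[\psi]\Rightarrow\chi}{\Gamma[\psi/\varphi,\Pi]\Rightarrow\chi}\qquad
\frac{\Gamma,\varphi\Rightarrow\psi}{\Gamma\Rightarrow\psi/\varphi}
$$
$$
\frac{\Gamma[\varphi_i]\Rightarrow\chi}{\Gamma[\varphi_1\wedge\varphi_2]\Rightarrow\chi}\qquad
\frac{\Gamma\Rightarrow\varphi\quad\Gamma\Rightarrow\psi}{\Gamma\Rightarrow\varphi\wedge\psi}\qquad
\frac{\Gamma[\varphi]\Rightarrow\chi\quad\Gamma[\psi]\Rightarrow\chi}{\Gamma[\varphi\vee\psi]\Rightarrow\chi}\qquad
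\frac{\Gamma\Rightarrow\varphi_i}{\Gamma\Rightarrow\varphi_1\vee\varphi_2}
$$
The remaining rules are
$$
\frac{\Pi\Rightarrow\varphi\quad\Gamma[\varphi]\Rightarrow\chi}{\Gamma[\Pi]\Rightarrow\chi}\,(\mathrm{CUT})\qquad
\frac{\Gamma,\Delta\Rightarrow t}{\Delta,\Gamma\Rightarrow t}\,(\mathrm{WCM})\qquad
\frac{\Gamma_1[\Pi_1]\Rightarrow\chi_1\quad\Gamma_2[\Pi_2]\Rightarrow\chi_2}{\Gamma_1[\Pi_2]\Rightarrow\chi_1\mid\Gamma_2[\Pi_1]\Rightarrow\chi_2}\,(\mathrm{COM}).
$$

The *strong density rule* is
$$\frac{G\mid\{\Gamma_i[p]\Rightarrow\chi_i\}_{1\le i\le n}\mid\{\Pi_j\Rightarrow p\}_{1\le j\le m}}{G\mid\{\Gamma_i[\Pi_j]\Rightarrow\chi_i\}_{1\le i\le n,\ 1\le j\le m}},$$
where $n,m\ge1$ and the variable $p$ does not occur in the conclusion. The *density rule* is the case $n=m=1$.

Given a valuation $v$, let $v(\Gamma)$ be the ordered product of the values of the formulas in $\Gamma$. The empty product is $e$. A sequent $\Gamma\Rightarrow\chi$ is *true* under $v$ if $v(\Gamma)\le v(\chi)$. A hypersequent is true if some component is true. It is *valid* in an algebra if it is true under every valuation there.

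### Soundness and chain countermodels

**Lemma 4.** Every hypersequent derivable in $\mathbf{GpsUL}^*$ with the strong density rule is valid in every standard algebra.

*Proof.* The initial sequents are valid. The rules EW and EC clearly preserve truth. So do the logical rules and CUT, by monotonicity and residuation, and so does WCM, by Lemma 3.

For COM, suppose both displayed premises are true. If $v(\Pi_2)\le v(\Pi_1)$, the first component of the conclusion is true. Otherwise the second is.

For strong density, suppose $v$ falsifies the conclusion. Write $\Gamma_i[p]=\Gamma_i',p,\Gamma_i''$ and put
$$k_i=\bigl(v(\Gamma_i')\backslash v(\chi_i)\bigr)/v(\Gamma_i''),$$
so that $v(\Gamma_i')\,y\,v(\Gamma_i'')\le v(\chi_i)$ if and only if $y\le k_i$. Then $k_i<v(\Pi_j)$ for all $i,j$. Change the value of $p$ to a real number strictly between $\max_i k_i$ and $\min_j v(\Pi_j)$. Since $p$ does not occur in the conclusion, the new valuation falsifies every component of the premise. So the rule preserves validity. ∎

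**Lemma 5.** If a hypersequent $H$ is not derivable in $\mathbf{GpsUL}^*$, then it is false under some valuation in a countable nontrivial bounded $e$-cyclic residuated chain.

*Proof.* This is the usual Lindenbaum construction. Consider the sets $X$ of sequents such that no derivable hypersequent has all its components in $X$. By EC and EW, the set of components of $H$ is such a set. Hypersequents are finite, so Zorn's lemma extends it to a maximal such set $X$.

Call a sequent *accepted* if it is not in $X$. Write $\Gamma\rhd\chi$ when $\Gamma\Rightarrow\chi$ is accepted. Every derivable sequent is accepted. If $S$ is accepted, then by maximality and EC some hypersequent $G\mid S$ is derivable, where $G$ is possibly empty and has all its components in $X$.

Consequently, *if the displayed premises of a logical rule, CUT, WCM or COM are accepted, then so is some component of its displayed conclusion.* Otherwise, applying the rule with these side hypersequents $G$ would derive a hypersequent with all its components in $X$.

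In particular,
$$\Gamma[\varphi,\psi]\rhd\chi\iff\Gamma[\varphi\cdot\psi]\rhd\chi,\qquad \Gamma[\,]\rhd\chi\iff\Gamma[t]\rhd\chi, \tag{6}$$
$$\varphi,\psi\rhd\chi\iff\psi\rhd\varphi\backslash\chi,\qquad \varphi,\psi\rhd\chi\iff\varphi\rhd\chi/\psi. \tag{7}$$
Each forward implication is a logical rule. The four converses follow, respectively, by CUT with the derivable sequents
$$\varphi,\psi\Rightarrow\varphi\cdot\psi,\qquad \Rightarrow t,\qquad \varphi,\varphi\backslash\chi\Rightarrow\chi,\qquad \chi/\psi,\psi\Rightarrow\chi .$$

The relation $\varphi\rhd\psi$ on formulas is reflexive, and it is transitive by CUT. It is total by COM applied to $\varphi\Rightarrow\varphi$ and $\psi\Rightarrow\psi$. Let $A$ be the countable chain of equivalence classes $[\varphi]$ of this preorder.

The lattice rules and initial sequents show that $\wedge,\vee,\bot,\top$ induce the meet, join and bounds of $A$. The two product rules show that $\cdot$ induces a well-defined monotone operation. By (6), it is associative with unit $[t]$: the formulas on the two sides of each monoid law have the same upper bounds. By (6) and (7), the connectives $\backslash$ and $/$ induce its residuals. By (6) and WCM, $A$ is $e$-cyclic.

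By (6) again, a sequent is true under the valuation $\varphi\mapsto[\varphi]$ exactly when it is accepted. So $H$ is false under this valuation. In particular, $A$ is nontrivial. ∎

*Proof of Theorem C.* Suppose $H$ is not derivable in $\mathbf{GpsUL}^*$. Lemma 5 gives a countable countermodel, and Theorem A embeds it into a standard algebra, where $H$ remains false. By Lemma 4, $H$ is not derivable with the strong density rule either. ∎

The same argument shows that $\mathbf{GpsUL}^*$ derives exactly the hypersequents valid in all standard algebras. The proof is semantic and does not rewrite a given derivation step by step. A density-free derivation can nevertheless be found effectively, by enumerating derivations.

## 6. Complements

The question of Metcalfe and Tsinakis concerns residuated lattices without bounds. Recall that the *semilinear* residuated lattices are the subdirect products of residuated chains, and that they form a variety (see [7]).

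**Corollary 6.** A residuated chain embeds into a dense residuated chain if and only if it is $e$-cyclic. Hence the dense residuated chains generate, both as a variety and as a quasivariety, the class of semilinear residuated lattices satisfying $x\backslash e=e/x$.

*Proof.* Necessity follows from Lemma 3. Conversely, let $A$ be $e$-cyclic. Adjoin a new greatest element $\top$ that absorbs all of $A\cup\{\top\}$. Then adjoin a new least element $\bot$ that absorbs everything.

In the resulting monoid, the set $\{y:xy\le z\}$ is the whole chain if $x=\bot$ or $z=\top$. It is $\{y:y\le x\backslash z\}$ if $x,z\in A$, and it is $\{\bot\}$ in the remaining cases. The set $\{y:yx\le z\}$ is described symmetrically. So we have a bounded residuated chain that extends $A$ and its residuals. It is $e$-cyclic because the new elements are central, and Theorem A applies.

For the last statement, a semilinear residuated lattice satisfying $x\backslash e=e/x$ is a subdirect product of $e$-cyclic chains. It therefore embeds into a product of dense chains. The reverse inclusion follows from Lemma 3. ∎

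**The commutative case.** If $A$ is commutative, then $\lambda(a,b)=\rho(b,a)$, so $M$ and $B$ are commutative. Sections 2 and 3 thus also give a one-step proof of the embedding theorem behind the standard completeness of uninorm logic [5].

**The integral case.** If $e=\top$, then $a^*=e$ for all $a$, and the tests in (2) become $ab=a$ and $ab=b$. If one also replaces the product of rationals in (3) by their minimum, the formula becomes that of Jenei and Montagna [3]. The step that removes integrality is the replacement of these two tests by $abb^*=a$ and $a^*ab=b$.
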